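\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\spn}{span}

\title{Spheres Determined by Point Sets in Euclidean Space\\
\large Erd\H{o}s Problem 506 in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s_{d,j}(n)$ be the least number of spheres determined by $n$ points of
$\R^d$ that do not all lie on a sphere or hyperplane, and of which no $j+3$ lie
on a $j$-sphere or $j$-flat.  The case $j=0$ carries no general-position
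assumption, and $s_{2,0}$ is the subject of Erd\H{o}s Problem 506.  We find
$s_{d,j}(n)$ for all $0\le j\le d-2$ and all large $n$.  For $j=d-2$ and
$n\ge12d(d+2)$ it equals
\[
1+\binom{n-1}{d}-\binom{n-3}{d-2}-t_d(n-3),
\]
where $t_d$ is the orchard number of $(d-1)$-dimensional projective space.  It
equals $\binom{n-3}{d-1}+2$ for $j=d-3$, and $3$ for $j\le d-4$.  We also solve,
for large $n$, the variant in which flats count as spheres.  More generally, we
find the least number of subspaces of each dimension spanned by $n$ real vectors
of given rank, any $k\ge3$ of which are independent.
\end{abstract}

\section{Introduction}

\begin{definition}
A \emph{$j$-sphere} is a Euclidean sphere of positive radius in a $(j+1)$-flat
of $\R^d$, and a \emph{sphere} is a $(d-1)$-sphere.  For a finite set
$P\subset\R^d$, let $s(P)$ count the spheres that contain $d+1$ affinely
independent points of $P$.  The set is \emph{admissible} if no sphere or
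hyperplane contains it.  For $0\le j\le d-2$, it is \emph{$j$-general} if no
$j+3$ of its points lie on a $j$-sphere or $j$-flat.  For $n\ge d+2$, put
\[
s_{d,j}(n)=\min_P s(P),
\]
with $P$ ranging over the admissible $j$-general sets of $n$ points.
\end{definition}

Every set is $0$-general.  The strongest hypothesis, $j=d-2$, says that any
$d+1$ points lie on exactly one sphere or hyperplane.

Suppose that $P$ is $(d-2)$-general and consists of $n-1$ points on a sphere
$\Gamma$ and one further point $p$.  Besides $\Gamma$, there is one sphere for
each $d$-subset of $P\cap\Gamma$ whose directions from $p$ are linearly
independent.  One therefore wants many dependent directions.  Let $t_d(m)$ be
the largest number of dependent $d$-subsets among $m$ vectors of $\R^d$, any
$d-1$ of which are independent and any $d+1$ of which span.  Take $n-3$
directions from an extremal family, and put the last two points on a generic
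secant through $p$.  Lemma~\ref{lem:realize} shows that this can be done, so
\begin{equation}\label{eq:F}
s_{d,d-2}(n)\le F_d(n):=1+\binom{n-1}{d}-\binom{n-3}{d-2}-t_d(n-3).
\end{equation}
Here $t_2(m)=\lfloor m/2\rfloor$, and $t_3$ is the classical orchard number,
equal to $\lfloor m(m-3)/6\rfloor+1$ for large $m$ by the theorem of Green and
Tao \cite{GT}.  For $d\ge4$ and large $m$, Lin and Swanepoel showed that
$t_d(m)$ is attained by cosets on algebraic curves \cite{LS1,LS2}.

In the plane, Elliott's argument \cite{El}, as corrected by Purdy and Smith
\cite{PS}, gives $s_{2,0}(n)=F_2(n)$ for $n\ge394$.  Wang \cite{Wa} settled all
remaining $n$; the formula fails only for $n=6,7,8$.  Purdy and Smith also
treated $\R^3$, for large sets with no four points concyclic and no three
collinear.  Their answer is $1+\binom{n-1}{3}-t_3(n-1)$.  Lin and Swanepoel
\cite{LS3} minimized, in every dimension, the number of spheres through exactly
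$d+1$ points.  For degenerate configurations, Do \cite{Do} and Lund \cite{Lu}
described the number of spanned flats up to constant factors.  These results do
not give the exact total number of spheres in higher dimensions.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\ge12d(d+2)$, then $s_{d,d-2}(n)=F_d(n)$.  Every extremal set has
$n-1$ points on a sphere, two of which are collinear with the remaining point.
\item If $d\ge3$ and $n$ is sufficiently large in terms of $d$, then
$s_{d,d-3}(n)=\binom{n-3}{d-1}+2$.  Every extremal set has $n-2$ points on a
$(d-2)$-sphere, one of which is collinear with the remaining two points.
\item If $0\le j\le d-4$, then $s_{d,j}(n)=3$ for every $n\ge d+2$.
\end{enumerate}
\end{theorem}

Thus the problem with no general-position assumption has the answer
$\binom{n-3}{2}+2$ in $\R^3$ for large $n$, and it degenerates from dimension
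four onward.  The proof of (a) also extends the theorem of Purdy and Smith to
every dimension.

\begin{corollary}\label{cor:PS}
Let $d\ge3$ and $n\ge12d(d+2)$.  Among admissible $(d-2)$-general sets of $n$
points in which any $d$ points are affinely independent, the minimum of $s(P)$
is $1+\binom{n-1}{d}-t_d(n-1)$.
\end{corollary}

The extra hypothesis matters.  For large $n$ one has
$F_3(n)=\binom{n-1}{3}-\lfloor n(n-3)/6\rfloor$, so a single collinear triple
lowers the Purdy--Smith value by about $n/3$.

If flats count as spheres, the problem becomes one about points on $S^d$.  This
variant never degenerates, and its extremal sets can be spread over several
spheres.  We solve it as a case of a theorem on vectors.  For a finite set $X$
of vectors, let $W_i(X)$ count the $i$-dimensional subspaces spanned by subsets
of $X$.

\begin{theorem}\label{thm:vectors}
Let $3\le k<R$, and let $n$ be sufficiently large in terms of $R$.  Let $X$
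range over the spanning sets of $n$ vectors in $\R^R$, any $k$ of which are
independent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Write $R=tk+\rho$ with $0\le\rho<k$.  Split $n-\rho$ into parts
$n_1,\ldots,n_t$ that differ by at most one.  Then
\[
\min_X W_{R-1}(X)=\rho+\sum_{a=1}^t\binom{n_a}{k-1}.
\]
\item For $k\le i\le R-2$,
\[
\min_X W_i(X)=\binom{R-k}{i-k}+\sum_{a=0}^{k-1}\binom{n-R+k}{a}\binom{R-k}{i-a}.
\]
\end{enumerate}
With $R=d+2$ and $k=j+3$, the minimum of $W_i$ is also the least total number of
$(i-2)$-spheres and $(i-2)$-flats determined by an admissible $j$-general set of
$n$ points in $\R^d$.
\end{theorem}

In the last sentence, a sphere or flat of dimension $i-2$ is \emph{determined}
if it is the only one through some $i$ points of the set.  For $i<k$ one
trivially has $W_i=\binom ni$, and the analogue for $k=2$ is classical; see
Dowling and Wilson \cite{DW}.  For $d=2$, part (a) gives the value
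$1+\binom{n-1}{2}$ of the no-three-collinear variant in \cite{Wa}.  In general,
$n$ points of $S^d$ that are not all on one $(d-1)$-sphere determine at least
$n^2/(2t)-O_d(n)$ such spheres, where $t=\lfloor(d+2)/3\rfloor$.  An optimal set
consists of $t$ equally filled circles and at most two further points.

The lifting used below is standard.  Counting from a largest block goes back to
Kelly and Moser \cite{KM} and Elliott \cite{El}, and the connection with the
orchard problem is due to Purdy and Smith.  Repeated use of Beck's theorem, as in
Sections~\ref{sec:weak} and~\ref{sec:variant}, is in the spirit of \cite{Do,Lu}.
To obtain exact values we solve an orchard problem in which directions may
repeat, and we count complements of a rich subspace.

\begin{remark}[Scope]
Unlike \cite{Wa}, we do not determine the exceptional small orders.  The
thresholds in Theorem~\ref{thm:main}(b) and Theorem~\ref{thm:vectors} are not
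computed.  The identity in Theorem~\ref{thm:main}(a) holds throughout the stated
range, but the cited evaluations of $t_d$ need larger $n$.
\end{remark}

\section{Notation and basic tools}

\subsection{Lifting}

Put $V=\R^{d+2}$, $\hat x=(1,x,|x|^2)$ for $x\in\R^d$, and $e=(0,\ldots,0,1)$.
Points are affinely independent exactly when their lifts together with $e$ are
linearly independent.  In particular,
\begin{equation}\label{eq:two}
\hat x,\ \hat y,\ e\ \text{ are independent whenever }x\ne y.
\end{equation}
The lifts of $m$ points are dependent in precisely two cases.  Either the points
lie in an $(m-3)$-flat, or they span an $(m-2)$-flat and $|x|^2$ agrees on them
with an affine function.  In the second case they lie on an $(m-3)$-sphere.
Hence $P$ is $j$-general if and only if any $j+3$ of its lifts are independent.
It is admissible if and only if its lifts span $V$.

A linear form on $V$ pulls back to $\alpha+\beta\cdot x+\gamma|x|^2$, where
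$\gamma$ is its value at $e$.  Therefore \emph{$s(P)$ is the number of
hyperplanes of $V$ that are spanned by lifts of $P$ and avoid $e$.}  A
\emph{block} is the set of points of $P$ whose lifts lie in a given spanned
hyperplane, whether or not that hyperplane contains $e$.

\subsection{Counting from a largest block}

Call an indexed family $Y$ of at least $d+1$ nonzero vectors in a
$d$-dimensional space \emph{regular} if any $d+1$ of them span.  Parallel
vectors are allowed.  Let $N(Y)$ be its number of dependent $d$-subsets.  A
\emph{circuit} is a minimal dependent subset.  Any $d+1$ members of a regular
family contain exactly one circuit.

\begin{lemma}\label{lem:half}
A regular family of $m$ vectors in dimension $d\ge2$ satisfies
$N(Y)\le\frac12\binom{m}{d-1}$.
\end{lemma}

\begin{proof}
A dependent $d$-subset contains a unique circuit, which has at least two
members.  Deleting any member of the circuit leaves an independent
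$(d-1)$-subset.  Conversely, an independent $(d-1)$-subset lies in at most one
dependent $d$-subset, since its span contains at most $d$ members of $Y$.
\end{proof}

\begin{lemma}\label{lem:largest}
Let $P$ be admissible and $(d-2)$-general.  If a block $B$ has $K$ points and
$r=|P|-K$, then
\[
s(P)\ge r\binom Kd\left(1-\frac{(r+1)d}{4(K-d+1)}\right).
\]
\end{lemma}

\begin{proof}
Let $U$ be the span of the lifts of $B$, and put $D=\frac12\binom K{d-1}$.
Suppose that $z\in U$ is nonzero and is not parallel to a lift of $B$.  The
images of these lifts in $U/\R z$ form a regular family.  By
Lemma~\ref{lem:half}, at most $D$ of the $d$-subsets $T\subset B$ satisfy
$z\in\spn\hat T$.

For each $x\in P\setminus B$, list the $\binom Kd$ distinct hyperplanes
$\spn(\hat T,\hat x)$.  Such a hyperplane contains $e$ exactly when $\spn\hat T$
contains the line $U\cap\spn(\hat x,e)$.  That line contains no lift of $B$, by
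\eqref{eq:two}, so at most $D$ members of the list contain $e$.  The lists of
$x$ and $y$ share at most $D$ members, by the same argument applied to
$U\cap\spn(\hat x,\hat y)$; here we use that any three lifts are independent.
Thus
\[
s(P)\ge r\left(\binom Kd-D\right)-\binom r2D,
\]
which is the stated bound.
\end{proof}

\subsection{Incidence theorems}

We use three known results.  For a set of $q$ points in the real projective
plane, let $\ell_i$ count the lines containing exactly $i$ of them.
\begin{enumerate}[label=(I\arabic*)]
\item If the points are not collinear, then $\ell_2\ge3q/7$ \cite{KM}.
\item If at most $2q/3$ of the points are collinear, then
$\ell_2+\ell_3\ge q^2/18$ \cite[Corollary~2.3]{dZ}.  This follows from the
inequalities of Langer and Melchior.
\item For each $u\ge3$ there are $\beta,\gamma>0$ with the following property.
Given $m$ pairwise nonparallel nonzero vectors in $\R^u$, either a linear
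hyperplane contains at least $\beta m$ of them, or they span at least
$\gamma m^{u-1}$ linear hyperplanes \cite{Be}.
\end{enumerate}

\section{The orchard problem with repeated directions}

We begin with the usual group construction, in trigonometric form.

\begin{lemma}\label{lem:group}
For $m\ge d+1$, one has $t_d(m)\ge\frac1m\binom md$.
\end{lemma}

\begin{proof}
The real-valued functions
$f(\theta)=\sum_{l=0}^d a_l\exp(\mathrm i(l-d/2)\theta)$ form a real vector
space of dimension $d+1$.  A nonzero member has at most $d$ zeros in
$[0,2\pi)$.  The members vanishing at distinct $\theta_1,\ldots,\theta_d$ are
the real multiples of $\prod_l\sin((\theta-\theta_l)/2)$.  This product has
$a_d=(2\mathrm i)^{-d}\exp(-\mathrm i\sum_l\theta_l/2)$.

Fix $c\in\R$.  Let $E$ be the $d$-dimensional subspace in which $a_d$ is a real
multiple of $(2\mathrm i)^{-d}\exp(-\mathrm ic/2)$, and consider the evaluation
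functionals in $E^*$.  Any $d+1$ of them span.  Any $d$ of them are dependent
exactly when $\sum_l\theta_l\equiv c\pmod{2\pi}$.  In particular, any $d-1$
extend to a basis.  Now evaluate at the $m$ multiples of $2\pi/m$, and choose
$c$ to be a most frequent sum of $d$ distinct ones.
\end{proof}

Put $N_d(m)=\binom{m-2}{d-2}+t_d(m-2)$, so that
$F_d(n)=1+\binom{n-1}{d}-N_d(n-1)$.

\begin{lemma}\label{lem:orchard}
Let $m\ge12d^2$.  The maximum of $N(Y)$ over regular families of $m$ vectors in
$\R^d$ is $N_d(m)$.  If no two members of $Y$ are parallel, then
$N(Y)\le N_d(m)-2$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ contains a parallel pair.  This pair is a circuit.  A set
of at most $d+1$ members containing it has no other circuit.  Consequently no
dependent $d$-subset contains exactly one member of the pair, and any $d-1$ of
the other $m-2$ vectors are independent.  Hence $N(Y)\le N_d(m)$.  Equality is
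attained by adjoining a generic pair $v,-v$ to a family attaining $t_d(m-2)$.

Now suppose that no two members are parallel.  For $d=2$ we have $N(Y)=0$.  For
$d\ge3$, Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:Nlower}
dN_d(m)\ge d\binom{m-2}{d-2}+\binom{m-3}{d-1}.
\end{equation}
If $d=3$, the right side is $\binom m2$.  The family is then a planar set with
no four points collinear, so (I1) gives $3N(Y)\le\binom m2-3m/7$, as required.

Let $d\ge4$, and let $\Delta$ count the dependent $(d-1)$-subsets.  The circuit
in such a subset $A$ has at least three members.  Choose two of them, $x$ and
$y$, and put $S=A\setminus\{x,y\}$.  Then $S$ determines $\{x,y\}$.  Indeed, if
$S$ also arises from $\{x',y'\}$, the set $S\cup\{x,y,x',y'\}$ has at most $d+1$
members.  It contains a unique circuit, whose part outside $S$ equals both pairs.
Hence $3\Delta\le\binom m{d-3}$.

An independent $(d-1)$-subset lies in at most one dependent $d$-subset, and a
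dependent one lies in $m-d+1$.  With $M=\binom m{d-2}$, it follows that
\begin{equation}\label{eq:Nupper}
dN(Y)\le\binom m{d-1}+(m-d)\Delta\le\binom m{d-1}+\frac{d-2}{3}M.
\end{equation}
Also $\binom m{d-1}-\binom{m-3}{d-1}\le3M$ and
$\binom{m-2}{d-2}\ge(1-2(d-2)/m)M$.  Subtracting \eqref{eq:Nupper} from
\eqref{eq:Nlower} gives
\[
d\bigl(N_d(m)-N(Y)\bigr)\ge\left(\frac{2d-7}{3}-\frac{2d(d-2)}{m}\right)M
\ge\frac M6\ge2d.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:realize}
For every regular family $Y$ of $m$ vectors in $\R^d$, there is an admissible
$(d-2)$-general set $P$ of $m+1$ points with $s(P)=1+\binom md-N(Y)$.  If any
$d-1$ members of $Y$ are independent, then any $d$ points of $P$ are affinely
independent.
\end{lemma}

\begin{proof}
No three members of $Y$ are parallel, so we may rescale them to distinct unit
vectors $u_1,\ldots,u_m$.  For $c\in\R^d$, the origin lies inside the sphere
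$\Gamma$ given by $|x-c|^2=1+|c|^2$.  The ray through $u_l$ meets $\Gamma$ at
$\lambda_lu_l$, where
\[
\lambda_l^{-1}=\sqrt{1+(c\cdot u_l)^2}-c\cdot u_l.
\]
Any $d+1$ of the vectors satisfy a relation $\sum\alpha_lu_l=0$ that is unique
up to scale.  The corresponding points are affinely dependent exactly when
\begin{equation}\label{eq:radicals}
\sum_l\alpha_l\lambda_l^{-1}=\sum_l\alpha_l\sqrt{1+(c\cdot u_l)^2}
\end{equation}
vanishes.

This analytic function of $c$ is not identically zero.  That is clear for the
relation $u+(-u)=0$.  In any other circuit the vectors are pairwise nonparallel.
If \eqref{eq:radicals} vanished identically, scaling $c$ to infinity would give
$\sum\alpha_l|c\cdot u_l|\equiv0$.  But this sum is not differentiable at a
generic point of $u_l^\perp$ when $\alpha_l\ne0$.

Choose $c$ outside the zero sets of these finitely many functions, and put
$P=\{0,\lambda_1u_1,\ldots,\lambda_mu_m\}$.  Any $d+1$ points of $P\cap\Gamma$
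are affinely independent, and $\hat0$ lies outside the span of their lifts.
Thus $P$ is admissible and $(d-2)$-general.  Its spheres other than $\Gamma$
correspond to the independent $d$-subsets of $Y$.  The last assertion follows
because $0$ and some of the other points are affinely independent exactly when
the corresponding $u_l$ are independent.
\end{proof}

\section{The range \texorpdfstring{$n\ge12d(d+2)$}{n>=12d(d+2)} in general position}

Let $P$ be an admissible $(d-2)$-general set of $n\ge12d(d+2)$ points.  Let $K$
be the size of a largest block, and put $r=n-K\ge1$.

\begin{lemma}\label{lem:gap}
If $r\ge2$, then $s(P)\ge\binom nd$.
\end{lemma}

\begin{proof}
First let $r\le n/(4d)$.  A union bound gives
$\binom Kd\ge(1-rd/n)\binom nd\ge\frac34\binom nd$.  Since $K-d+1\ge n/2$ and
$r+1\le3r/2$, Lemma~\ref{lem:largest} gives
\[
s(P)\ge2\cdot\frac34\cdot\frac{13}{16}\binom nd>\binom nd.
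\]

Now let $r>n/(4d)$, so that $r>3d+6$.  Put $q=n-d+1$, and fix an affinely
independent $(d-1)$-subset $T\subset P$.  In $V/\spn\hat T$, the other lifts give
$q$ distinct points of a projective plane, at most $q-r$ of which are collinear.
Lines with $i\ge2$ points correspond to blocks with $d-1+i$ points that contain
$T$.  The image of $e$ is nonzero, and at most $q$ connecting lines pass through
it.  Let $\ell_i'$ count the $i$-point lines that avoid it, and put
\[
w(T)=\frac{\ell_2'}{\binom{d+1}{2}}+\frac{\ell_3'}{\binom{d+2}{3}}.
\]
A sphere through exactly $d-1+i$ points contains $\binom{d-1+i}{i}$ subsets of
size $d-1$.  Hence $s(P)\ge\sum_Tw(T)$.

We claim that $w(T)\ge2q/d$.  The bound on $n$ gives $q\ge6(d+1)(d+2)+18$.  If
at most $2q/3$ of the image points are collinear, (I2) therefore gives
\[
w(T)\ge\frac{q^2/18-q}{\binom{d+2}{3}}=\frac{q(q-18)}{3d(d+1)(d+2)}\ge\frac{2q}{d}.
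\]
Otherwise some line misses exactly $a$ image points, where $r\le a<q/3$.  Join
one of these $a$ points to the $q-a$ points on the line.  At most $a-1$ of the
joining lines contain a third point.  Hence $\ell_2\ge a(q-2a)\ge aq/3$, and
\[
w(T)\ge\frac{2(a-3)q}{3d(d+1)}\ge\frac{2q}{d}.
\]

Finally, at least half of the $(d-1)$-subsets are affinely independent.  This is
trivial for $d\le3$.  For $d\ge4$, no $d$ points of $P$ lie in a $(d-3)$-flat,
because their lifts are independent.  An affinely dependent $(d-1)$-subset
therefore spans a $(d-3)$-flat containing no further point of $P$.  It is
determined by $d-2$ of its points, so there are at most
$\binom n{d-2}\le\frac12\binom n{d-1}$ such subsets.  We conclude that
\[
s(P)\ge\frac12\binom n{d-1}\frac{2q}{d}=\binom nd.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and Corollary~\ref{cor:PS}]
The upper bounds follow from Lemmas~\ref{lem:orchard} and~\ref{lem:realize}.
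Both are smaller than $\binom nd$.  By Lemma~\ref{lem:gap}, an extremal set thus
consists of a block $B$ of $m=n-1\ge12d^2$ points and one further point $p$.
Let $Y$ be the family of vectors $x-p$ with $x\in B$.  These are the images of
the lifts of $B$ in $V/\spn(\hat p,e)$, so $Y$ is regular.  We have
\[
s(P)=\varepsilon+\binom md-N(Y),
\]
where $\varepsilon=1$ if $B$ lies on a sphere and $\varepsilon=0$ if $B$ lies in
a hyperplane.

If $\varepsilon=0$, no two members of $Y$ are parallel.  Whenever no two are
parallel, Lemma~\ref{lem:orchard} gives $s(P)>F_d(n)$.  Otherwise
$\varepsilon=1$, and the same lemma gives $s(P)\ge F_d(n)$.  This proves (a).

Under the hypothesis of the corollary, any $d-1$ members of $Y$ are independent,
so $N(Y)\le t_d(m)$.  If $\varepsilon=0$, any $d$ members are independent, so
$N(Y)=0$.  In both cases $s(P)\ge1+\binom md-t_d(m)$.
\end{proof}

\section{Weaker general-position assumptions}\label{sec:weak}

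\subsection{Rich subspaces}

Fix $k\ge3$ and a finite-dimensional real vector space.  We consider spanning
sets $X$ of $n$ vectors, any $k$ of which are independent, with $n$ tending to
infinity along a sequence.  All subspaces may depend on $n$, and we pass to
subsequences freely.  A subspace is \emph{spanned} if it is spanned by members of
$X$.  It is \emph{rich} if it is spanned and contains $\Omega(n)$ members.

\begin{lemma}\label{lem:rich}
Let $X'\subset X$ have size $\Omega(n)$.  Then $\Omega(n)$ members of $X'$ lie in
a spanned subspace $U$, of some dimension $u\ge k$, that has $\Omega(n^{u-1})$
spanned hyperplanes.  Only $O(n^{u-2})$ of these hyperplanes contain any given
nonzero vector.
\end{lemma}

\begin{proof}
Start with $\spn X'$.  While the first alternative of (I3) holds, pass to the
span of the members of $X'$ in the hyperplane that it provides.  The process
stops in dimension at least $k$, since a subspace of smaller dimension contains
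fewer than $k$ members of $X$.  A spanned hyperplane of $U$ through $z\ne0$ is
spanned by $z$ and $u-2$ members of $X$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lem:complements}
Let $U$ have dimension $k$ and contain $m$ members of $X$.  Let
$C_1,\ldots,C_L$ be distinct spanned subspaces of equal dimension, each meeting
$U$ trivially.  As $H$ ranges over the spanned hyperplanes of $U$, there are at
least $L\binom m{k-1}-O_L(m^{k-2})$ distinct subspaces $H+C_l$.
\end{lemma}

\begin{proof}
There are $\binom m{k-1}$ choices of $H$, and $H=(H+C_l)\cap U$.  For $l\ne l'$,
fix $x\in C_{l'}\setminus C_l$.  If $H+C_l=H+C_{l'}$, then $x\in U\oplus C_l$,
and $H$ contains the nonzero $U$-component of $x$.  This leaves at most
$m^{k-2}$ choices of $H$.
\end{proof}

\subsection{The case \texorpdfstring{$j=d-3$}{j=d-3}}

Let $X$ be the set of lifts of $P$, so that $k=d$.  Suppose that
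$s(P)\le\binom{n-3}{d-1}+2$ along a sequence with $n\to\infty$.  Take $U$ from
Lemma~\ref{lem:rich}, and let $C$ be any spanned complement of $U$ in $V$.  Since
$\dim C\le2$, \eqref{eq:two} shows that $e\notin C$.  Thus the $U$-component $z$
of $e$ is nonzero.  A hyperplane $H+C$ contains $e$ exactly when $z\in H$.  It
follows that $s(P)=\Omega(n^{u-1})$, so $u=d$.

Let $U$ contain $m$ lifts, and put $r=n-m\ge2$.  The other lifts have nonzero
images spanning the plane $V/U$.  At least $r-1$ pairs of them have nonparallel
images.  These pairs span distinct complements of $U$, since any three lifts are
independent.  For every fixed $L\le r-1$, Lemma~\ref{lem:complements} and the
preceding paragraph give
\[
s(P)\ge L\binom m{d-1}-O_L(n^{d-2}).
\]
Since $m=\Omega(n)$, the number $r$ is bounded.  Then $m=n-O(1)$, and the same
inequality forces $r=2$.

Let $p,p'$ be the two remaining points, and write
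$e=z+\alpha\hat p+\beta\hat p'$ with $z\in U$.  If $z$ is not parallel to a lift
in $U$, apply Lemma~\ref{lem:half} in the $(d-1)$-dimensional space $U/\R z$.
For large $m$ it gives
\[
s(P)\ge\binom m{d-1}-\frac12\binom m{d-2}>\binom{m-1}{d-1}+2,
\]
a contradiction.  So $z$ is parallel to a lift $\hat x\in U$.  Then $x,p,p'$ are
collinear, and $\alpha\beta\ne0$ by \eqref{eq:two}.  In particular $e\notin U$,
so the $m$ points lie on a $(d-2)$-sphere.  The spanned hyperplanes avoiding $e$
are $U+\R\hat p$, $U+\R\hat p'$, and the $\binom{m-1}{d-1}$ hyperplanes
$H+\spn(\hat p,\hat p')$ with $\hat x\notin H$.  Hence
$s(P)=\binom{n-3}{d-1}+2$.

Such sets exist.  Take $n-2$ generic points on a $(d-2)$-sphere.  Through one of
them draw a line transverse to the hyperplane of that sphere, and put two more
points on the line.  This proves Theorem~\ref{thm:main}(b).

\subsection{The cases \texorpdfstring{$j\le d-4$}{j<=d-4}}

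Choose a basis of $V$ among the lifts of $P$.  By \eqref{eq:two}, at least three
coordinates of $e$ in this basis are nonzero.  The corresponding coordinate
hyperplanes avoid $e$, so $s(P)\ge3$.

For the construction, choose a line and a $(d-2)$-flat whose union affinely
spans $\R^d$.  Put three points on the line, and put $n-3$ generic points on a
$(d-3)$-sphere in the flat.  The lifts of the two groups span complementary
subspaces $C$ and $U$, of dimensions $3$ and $d-1$, and $e\in C$.  Any $d-1$
lifts are independent, so the set is $j$-general.  Every spanned hyperplane
contains $C$ or $U$.  Those containing $C$ contain $e$, and only three contain
$U$.  This proves Theorem~\ref{thm:main}(c).

\section{The variant in which flats count as spheres}\label{sec:variant}

We now prove Theorem~\ref{thm:vectors}.

\subsection{Constructions}

Write $\R^R=U_1\oplus\cdots\oplus U_l\oplus C$ with $\dim U_a=k$.  Take at least
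$k$ generic vectors in each $U_a$, together with a basis of $C$.  The spanned
subspaces are the sums of spanned subspaces of the summands.  Taking $l=t$, with
$n_a$ vectors in $U_a$, gives the value in (a).  Taking $l=1$ gives the value in
(b).

These configurations occur as lifts.  Choose $d+2$ points with independent lifts,
and form $l$ disjoint groups of $k$ of them.  Each group determines a
$(k-2)$-sphere or $(k-2)$-flat, on which we add generic points.  Spanned
subspaces of dimension $i$ correspond to determined spheres and flats of
dimension $i-2$.  The last assertion of the theorem therefore follows from (a)
and (b).

For the lower bounds, fix $i$ with $k\le i\le R-1$.  Suppose that $W_i(X)$ is at
most the stated value along a sequence with $n\to\infty$.  It suffices to prove
equality along a subsequence.  We have $W_i(X)=O(n^{k-1})$, which has two
consequences.

First, \emph{every subspace given by Lemma~\ref{lem:rich} has dimension $u=k$.}
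Suppose that $u>k$.  If $i\ge u-1$, adjoin to the spanned hyperplanes of $U$ a
fixed set of $i-u+1$ members of $X$ that are independent modulo $U$.  This gives
$W_i=\Omega(n^{u-1})$.  If $i<u-1$, each spanned hyperplane of $U$ is generated
by a spanned $i$-dimensional subspace and $u-1-i$ members of $X$.  This gives
$W_i=\Omega(n^i)$.  Either way $W_i=\Omega(n^k)$, a contradiction.

Second, by Lemma~\ref{lem:complements}, \emph{a rich $k$-dimensional subspace is
met trivially by only boundedly many spanned subspaces of dimension $i-k+1$.}

\subsection{Hyperplanes}

Let $i=R-1$.  Each rich $k$-dimensional subspace then has boundedly many spanned
complements.

We claim that any fixed number of distinct rich $k$-dimensional subspaces have
direct sum.  Otherwise take a minimal family $U_1,\ldots,U_l$ whose sum is not
direct.  Then $U_1$ meets $U_2+\cdots+U_l$ nontrivially.  For $2\le a\le l$,
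choose $x_a\in X\cap U_a$ so that
\begin{enumerate}[label=(\roman*)]
\item $x_2,\ldots,x_l$ are independent modulo $U_1$;
\item every spanned complement of $U_1$ that contains $x_a$ contains $U_a$.
\end{enumerate}
To see that this is possible, choose $x_l\notin U_1$ first.  The sum of
$U_1,\ldots,U_{l-1}$ is direct, so at each later step (i) excludes a subspace of
$U_a$ of dimension at most one.  Condition (ii) excludes boundedly many proper
subspaces of $U_a$.  Each excluded subspace contains fewer than $k$ members of
$X$, so a choice remains.  By (i), some spanned complement of $U_1$ contains all
the $x_a$.  By (ii), it contains $U_2+\cdots+U_l$, which is impossible.  This
proves the claim.

Passing to a subsequence, take distinct rich $k$-dimensional subspaces
$U_1,\ldots,U_l$ with $l$ as large as possible.  The claim gives $l\le t$.  By
Lemma~\ref{lem:rich} and maximality, they contain all but $o(n)$ members of $X$.
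Put $m_a=|X\cap U_a|$.  Choose a spanned complement $C_a$ of $U_a$ that contains
all the other $U_b$.  The hyperplanes $H+C_a$, with $H$ a spanned hyperplane of
$U_a$, contain every $U_b$ except $U_a$.  They are therefore distinct for
different $a$, and convexity gives
\begin{equation}\label{eq:convex}
W_{R-1}(X)\ge\sum_{a=1}^l\binom{m_a}{k-1}
\ge(1-o(1))\frac{n^{k-1}}{(k-1)!\,l^{k-2}}.
\end{equation}
The assumed upper bound is asymptotic to the last expression with $l=t$.  Since
$k\ge3$, we must have $l=t$.  If some $U_a$ had a second spanned complement,
Lemma~\ref{lem:complements} would give $\Omega(n^{k-1})$ further hyperplanes not
containing $U_a$.  Adding them to \eqref{eq:convex} would exceed the upper bound.
So $C_a$ is the only spanned complement of $U_a$.

Every member of $X\setminus U_a$ lies in a spanned complement of $U_a$, hence in
$C_a$.  The members of $X$ outside all the $U_a$ thus lie in
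$C_1\cap\cdots\cap C_t$.  This is a complement of $U_1\oplus\cdots\oplus U_t$, of
dimension $\rho<k$.  Those members span it and are independent, so there are
exactly $\rho$ of them.  Therefore
\[
W_{R-1}(X)=\rho+\sum_{a=1}^t\binom{m_a}{k-1},\qquad \sum_{a=1}^t m_a=n-\rho.
\]
By convexity the sum is least when the $m_a$ differ by at most one.  This proves
(a).

\subsection{Subspaces of smaller dimension}

Let $k\le i\le R-2$, and put $a=i-k+1$, so that $1\le a\le R-k-1$.  Fix a rich
$k$-dimensional subspace $U$.  Let $\mathcal C$ be the family of spanned
$a$-dimensional subspaces that meet $U$ trivially.  Its size is bounded.

For distinct $x,y\in X\setminus U$, some member of $\mathcal C$ contains $x$ but
not $y$.  Indeed, extend $x$ to a basis $A\subset X$ of a complement of $U$.  If
$y\notin\spn A$, take the span of any $a$ members of $A$ that include $x$.
Otherwise $y$ has a nonzero coefficient at some $b\in A\setminus\{x\}$.  Take the
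span of $a$ members of $A$ that include $x$ and omit $b$.

Thus $\mathcal C$ separates the members of $X\setminus U$, and $|X\setminus U|$
is bounded.  Lemma~\ref{lem:complements} now gives
\[
W_i(X)\ge(|\mathcal C|-o(1))\binom n{k-1}.
\]
Comparison with the assumed upper bound shows that
$|\mathcal C|\le\binom{R-k}{a}$.  Fix a basis $A\subset X$ of a complement of
$U$.  Its $a$-subsets already span $\binom{R-k}{a}$ members of $\mathcal C$, so
there are no others.

Suppose that $x\in X\setminus(U\cup A)$.  It lies in a member of $\mathcal C$,
hence in $\spn A$.  Choose $y\in A$ at which $x$ has a nonzero coefficient.
Every member of $\mathcal C$ containing $x$ then contains $y$, contrary to the
separation property.  Hence $X\setminus U=A$, and $W_i(X)$ has the value stated
in (b).  This completes the proof of Theorem~\ref{thm:vectors}.\qed

\begin{thebibliography}{99}

\bibitem{Be} J. Beck, On the lattice property of the plane and some problems of
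Dirac, Motzkin and Erd\H{o}s in combinatorial geometry, \emph{Combinatorica}
\textbf{3} (1983), 281--297.

\bibitem{Do} T. Do, Extending Erd\H{o}s--Beck's theorem to higher dimensions,
\emph{Comput. Geom.} \textbf{90} (2020).

\bibitem{DW} T. A. Dowling and R. M. Wilson, The slimmest geometric lattices,
\emph{Trans. Amer. Math. Soc.} \textbf{196} (1974), 203--215.

\bibitem{El} P. D. T. A. Elliott, On the number of circles determined by $n$
points, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 181--188.

\bibitem{GT} B. Green and T. Tao, On sets defining few ordinary lines,
\emph{Discrete Comput. Geom.} \textbf{50} (2013), 409--468.

\bibitem{KM} L. M. Kelly and W. O. J. Moser, On the number of ordinary lines
determined by $n$ points, \emph{Canad. J. Math.} \textbf{10} (1958), 210--219.

\bibitem{LS1} A. Lin and K. Swanepoel, Ordinary planes, coplanar quadruples, and
space quartics, \emph{J. London Math. Soc.} \textbf{100} (2019), 937--956.

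\bibitem{LS2} A. Lin and K. Swanepoel, On sets defining few ordinary hyperplanes,
\emph{Discrete Anal.} 2020:4.

\bibitem{LS3} A. Lin and K. Swanepoel, Ordinary hyperspheres and spherical
curves, \emph{Adv. Geom.} \textbf{21} (2021), 15--22.

\bibitem{Lu} B. Lund, Essential dimension and the flats spanned by a point set,
\emph{Combinatorica} \textbf{38} (2018), 1149--1174.

\bibitem{PS} G. B. Purdy and J. W. Smith, Lines, circles, planes and spheres,
\emph{Discrete Comput. Geom.} \textbf{44} (2010), 860--882.

\bibitem{Wa} L. Wang, Circles determined by planar point sets: Erd\H{o}s Problem
506, arXiv preprint, August 2026.

\bibitem{dZ} F. de Zeeuw, Spanned lines and Langer's inequality,
arXiv:1802.08015.

\end{thebibliography}

\end{document}
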